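\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\V{\mathcal{V}}
\def\CP{\mathcal{P}}
\def\CB{\mathcal{B}}
\def\F{\mathbb{F}}
\def\un{\mathbf{1}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ker{\mathrm{Ker}\,}
\def\Id{\mathrm{Id}}
\def\tr{\mathrm{tr}}
\def\Rep{\mathrm{Rep}}
\def\Perm{\mathrm{Perm}}
\def\Sp{\mathrm{Sp}}

\begin{document}
\centerline{\Large\bf Tensor ideals in the categories}\smallskip
\centerline{\Large\bf of Knop and Harman--Snowden}\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
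\end{center}

{\footnotesize\noindent{\bf Abstract:} We classify the tensor ideals of Knop's tensor envelopes and of the Harman--Snowden categories of oligomorphic groups, over any field and for all values of the parameters. Each such ideal is generated by objects. For an exact Mal'cev category, the classification is given by {\em $B_\delta$-objects}, which generalize Bouc's relative $B$-groups. We then determine which ideals are kernels of tensor functors to abelian tensor categories. For exact Mal'cev categories in characteristic 0, these are exactly the prime ideals. A Harman--Snowden category embeds faithfully in an abelian tensor category if and only if its nilpotent smooth matrices have trace zero, which is always so in positive characteristic. Two examples show that the target cannot be required to have objects of finite length.\medskip

\noindent{\bf AMS Subject classification:} 18M05, 18E13, 19A22, 20B27.\par}

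\section{Introduction}
Deligne's category $\Rep(S_t)$ (cf.~\cite{deligne}) has two broad generalizations. Knop~\cite{knop} attaches a tensor category $\T(\A,\delta)$ to a regular category $\A$ with a degree function $\delta$. Harman and Snowden~\cite{HS} attach a tensor category $\Perm(G,\nu)$ to an oligomorphic group $G$ with a measure $\nu$ (the two constructions are compared in~\cite{snowden}). For degenerate parameters these categories are usually not abelian, and two problems arise. The first is to find their tensor ideals. The second is to decide which ideals are {\em of abelian type} (cf.~\cite{CEO}), that is, kernels of tensor functors to abelian tensor categories. For the zero ideal, this asks when the category embeds in an abelian one.

As far as I know, only special cases have been solved. For exact Mal'cev categories in characteristic 0, Knop described the quotient by the negligible morphisms. Comes and Ostrik~\cite{CO} found the ideals of $\Rep(S_t)$ in characteristic 0, and Coulembier~\cite{coulembier} gave another proof, along with results for the other Deligne categories. Harman and Snowden built an abelian envelope for quasi-regular measures satisfying an arithmetic condition. Beyond that case, embeddings have been obtained for particular families, such as the Delannoy categories~\cite{CHS} and categories of Knop (cf.~\cite{FG}).

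This paper solves both problems by the method of Bouc's {\em Relative $B$-groups}~\cite{relative}. There, an ideal of a shifted Burnside functor is spanned by primitive idempotents, deflation acts on these through numbers $m_{L,N}$, and each idempotent can be traded for that of a largest quotient $B_K$-group. We observe that $\T(\A,\delta)$ and $\Perm(G,\nu)$ both come from Green functors whose evaluations are products of fields, in every characteristic. Their tensor ideals then correspond to {\em closed families} of idempotents (Theorem~\ref{closed}), and also to thick ideals of objects (Theorem~\ref{thick}). When $\A$ is exact and Mal'cev, each object has a largest quotient $B_\delta$-object, and the ideals are the upper sets in the poset of $B_\delta$-objects (Theorem~\ref{lattice}). No knowledge of blocks or decomposition numbers is needed.

The second problem is solved by shifting. Each primitive idempotent gives a shifted Green functor, modelled on the functors $e_H^K\F B_K$ of~\cite{relative}. An ideal is of abelian type if and only if it is prime and a trace condition holds in the shifts by the idempotents outside it (Theorem~\ref{abelian}). This condition always holds for exact Mal'cev categories in characteristic 0, and for oligomorphic groups in positive characteristic. In particular we get a necessary and sufficient condition for $\Perm(G,\nu)$ to embed in an abelian tensor category, for an arbitrary measure (Corollary~\ref{embedding}).

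Our abelian tensor categories may be defined over an extension field, and may have objects of infinite length. The last section shows that the latter is unavoidable, both for Knop's categories and for those of Harman and Snowden.

\section{Review of Green functors and their tensor categories}
Let $k$ be a field. A {\em tensor category} is an additive, idempotent complete, $k$-linear rigid symmetric monoidal category. Tensor functors are $k$-linear and symmetric monoidal. A {\em tensor ideal} is a two-sided ideal of morphisms which is stable under tensor product with any morphism. It is {\em prime} if it is proper, and contains $\alpha$ or $\beta$ whenever it contains $\alpha\otimes\beta$. A {\em thick ideal} is a class of objects stable under isomorphisms, finite direct sums, direct summands, and tensor product with any object. A morphism $\alpha$ is {\em negligible} if $\tr(\beta\alpha)=0$ for all $\beta$ in the opposite direction. Negligible morphisms form a tensor ideal.

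If a tensor category is abelian, its tensor product is exact. So the trace is additive on exact sequences, and nilpotent endomorphisms have trace zero (cf. Section~3 of~\cite{deligne}). We reserve the name {\em abelian tensor category} for the case where moreover $\End(\un)$ is a field. Then $\un$ is simple (Proposition~1.17 of~\cite{DM}), and it follows that a tensor product of non zero morphisms is non zero.

\begin{defn}
Let $\C$ be a small category with finite limits, and terminal object $*$. A {\em Green functor} $F$ on $\C$ consists of commutative $k$-algebras $F(x)$ and, for each $f:x\to y$, of an algebra homomorphism $f^*:F(y)\to F(x)$ and a linear map $f_*:F(x)\to F(y)$, both functorial in $f$, such that:
\begin{itemize}
\item $f_*(\alpha\cdot f^*\beta)=f_*(\alpha)\cdot\beta$ (Frobenius relation);
\item $f^*g_*=p_{1*}p_2^*$, for the pullback $x\times_wy$ of any $f:x\to w$ and $g:y\to w$ (base change).
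\end{itemize}
We say that $F$ is {\em split} if each $F(x)$ is a finite product of copies of $k$. An {\em ideal} of $F$ is a family of ideals $I(x)\subseteq F(x)$ stable under all $f^*$ and $f_*$.
\end{defn}

Such an $F$ is a lax symmetric monoidal functor on the category of spans of $\C$, where each object is self-dual. So it defines a rigid symmetric monoidal category with objects $[x]$, for $x\in\C$, in which
$$\Hom([x],[y])=F(y\times x),\qquad \beta\circ\alpha=p_{13*}(p_{12}^*\beta\cdot p_{23}^*\alpha).$$
Here $[x]\otimes[y]=[x\times y]$, and $\alpha\otimes\beta$ is the external product. If $\Delta$ is the diagonal of $x$, the element $\Delta_*1$ serves as identity, evaluation and coevaluation of $[x]$. The trace of $\alpha\in F(x\times x)$ is the pushforward of $\Delta^*\alpha$ to $F(*)$. Adding finite direct sums and summands gives a tensor category $\T(F)$.

We have $F(x)=\Hom(\un,[x])$. The maps $f_*$ and $f^*$ are given by composition with morphisms of $\T(F)$, denoted by the same symbols, and multiplication by $\alpha\in F(x)$ is composition with $\Delta_*\alpha$. Conversely
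\begin{equation}\label{action}
\gamma\circ\alpha=p_{1*}(\gamma\cdot p_2^*\alpha)\qquad\text{for }\gamma\in F(x\times y),\ \alpha\in F(y).
\end{equation}

\begin{exs}\label{two}
1. Let $\A$ be a regular category: it has finite limits, and images which are stable under pullback. We always assume that $\A$ is small and that each object has finitely many subobjects. Regular epimorphisms are called {\em surjections}. A {\em degree function} assigns a scalar $\delta(f)\in k$ to each surjection $f$. It is equal to 1 on isomorphisms, multiplicative, and invariant under pullback. Let $F(x)$ have as a basis the subobjects of $x$, multiplied by intersection, and set
$$f^*(v)=f^{-1}(v),\qquad f_*(u)=\delta\big(u\to f(u)\big)\,f(u).$$
Then $F$ is a Green functor, and $\T(F)$ is Knop's category $\T(\A,\delta)$. The functor $F$ is split, because $F(x)$ is a M\"obius algebra (cf.~\cite{solomon}). Its primitive idempotents are
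$$e_u^x=\sum_{v\leq u}\mu(v,u)\,v\qquad(u\leq x),$$
where $\mu$ is the M\"obius function of the poset of subobjects, and $u=\sum_{v\leq u}e_v^x$.

2. Let $G$ be an oligomorphic permutation group. Let $\C$ be the category of $G$-sets with open stabilizers and finitely many orbits; only such $G$-sets will be considered. Let $F(X)$ be the algebra of invariant functions $X\to k$, with the usual maps $f^*$. A {\em measure} in the sense of~\cite{HS} amounts to scalars $\nu(f)$, one for each map $f$ of transitive $G$-sets and equal to 1 on isomorphisms, such that the formula
$$f_*(1_O)=\nu\big(O\to f(O)\big)\,1_{f(O)}\qquad(O\text{ an orbit})$$
makes $F$ a Green functor. This functor is split, and $\T(F)$ is the idempotent completion of the Harman--Snowden category. We denote it by $\Perm(G,\nu)$.
\end{exs}

The next lemma is an instance of a general fact on rigid categories (cf.~\cite{AK},~\cite{coulembier}).

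\begin{lem}\label{ideals}
Let $F$ be a Green functor.
\begin{enumerate}
\item Sending a tensor ideal $\mathcal I$ to the family $I(x)=\mathcal I(\un,[x])$ is an isomorphism from the lattice of tensor ideals of $\T(F)$ to the lattice of ideals of $F$.
\item The ideal $\langle\alpha\rangle$ generated by $\alpha\in F(y)$ is given by $\langle\alpha\rangle(x)=F(x\times y)\circ\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The family $I$ is an ideal, since $f_*$, $f^*$ and multiplications are compositions with morphisms. By rigidity, a morphism $[x]\to[y]$ lies in $\mathcal I$ if and only if its adjoint $\un\to[y\times x]$ does, and these are the same element of $F(y\times x)$. So $I$ determines $\mathcal I$. Conversely, if $I$ is an ideal of $F$, the formulas for composition and tensor product show that the spaces $I(y\times x)$ form a tensor ideal on the objects $[x]$. It extends uniquely to sums and summands.

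2. The right hand side defines an ideal containing $\alpha$. By~(\ref{action}), it lies in every such ideal.
\end{proof}

From now on we identify ideals of $F$ with tensor ideals of $\T(F)$.

\section{Ideals generated by atoms}
In this section $F$ is a split Green functor.

\begin{defn}
An {\em atom} is a pair $a=(x,e)$, where $e$ is a primitive idempotent of $F(x)$. A {\em morphism} $f:(x,e)\to(y,e')$ is a morphism $f:x\to y$ of $\C$ such that $e\cdot f^*e'=e$. We set $I_a=\langle e\rangle$, and we say that $a$ {\em lies in} an ideal $I$ if $e\in I(x)$.
\end{defn}

Given $(x,e)$ and $f:x\to y$, there is exactly one $e'$ such that $f$ is a morphism $(x,e)\to(y,e')$, because the $f^*e'$ are orthogonal idempotents with sum 1. The Frobenius relation gives $f_*e=(f_*e)\cdot e'$. So
\begin{equation}\label{m}
f_*e=m(f)\,e'
\end{equation}
for some scalar $m(f)$. Clearly $m(gf)=m(g)m(f)$ for composable morphisms of atoms.

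\begin{defn}
A family $\CP$ of atoms is {\em closed} if, for every morphism $f:a\to b$,
$$b\in\CP\implies a\in\CP,\qquad\text{and}\qquad \big(a\in\CP\text{ and }m(f)\neq0\big)\implies b\in\CP.$$
\end{defn}

\begin{thm}\label{closed}
Sending an ideal to the family of atoms lying in it is an isomorphism from the lattice of tensor ideals of $\T(F)$ to the lattice of closed families. Sums and intersections of ideals correspond to unions and intersections of families.
\end{thm}
\begin{proof}
An ideal of the algebra $F(x)$ is spanned by the primitive idempotents it contains, so an ideal of $F$ is determined by its atoms. These form a closed family, by the equality $e=e\cdot f^*e'$ and by~(\ref{m}).

Conversely, let $\CP$ be closed, and let $I(x)$ be the span of the $e$ with $(x,e)\in\CP$. The idempotent $f^*e'$ is the sum of the $e$ for which $f$ is a morphism $(x,e)\to(y,e')$. So $I$ is stable under $f^*$. It is stable under $f_*$ by~(\ref{m}). Finally, unions and intersections of closed families are closed.
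\end{proof}

In particular, a morphism $f:a\to b$ gives $I_a\subseteq I_b$, with equality if $m(f)\neq0$.

\begin{cor}\label{span}
Let $a$ and $b$ be atoms. Then $I_a\subseteq I_b$ if and only if there are morphisms of atoms $f:c\to a$ and $g:c\to b$ with $m(f)\neq0$.
\end{cor}
\begin{proof}
If $f$ and $g$ exist, then $I_a=I_c\subseteq I_b$. For the converse, write $a=(x,e)$ and $b=(y,e')$. By Lemma~\ref{ideals}, the space $I_b(x)$ is spanned by the elements $p_{1*}(e''\cdot p_2^*e')$, where $c=(x\times y,e'')$ is an atom. Such an element is zero unless $p_2$ is a morphism $c\to b$, and then it is $m(p_1)$ times a primitive idempotent. If $e\in I_b(x)$, one of these elements is therefore a non zero multiple of $e$. Take $f=p_1$ and $g=p_2$.
\end{proof}

\begin{nota}
For an atom $a=(x,e)$, let $[a]$ be the direct summand of $[x]$ defined by the idempotent endomorphism $\Delta_*e$.
\end{nota}

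\begin{thm}\label{thick}
\begin{enumerate}
\item The map $I\mapsto\{M\mid \Id_M\in I\}$ is a bijection from tensor ideals to thick ideals of $\T(F)$.
\item If $M$ is indecomposable, the ideal generated by $\Id_M$ is equal to $I_a$ for some atom $a$.
\end{enumerate}
\end{thm}
\begin{proof}
1. As $p_{1*}\Delta_*e=e$, an atom $a$ lies in $I$ if and only if $\Id_{[a]}\in I$. So the map is injective, by Theorem~\ref{closed}. Given a thick ideal, the morphisms which factor through one of its objects form a tensor ideal. This ideal contains $\Id_M$ exactly when $M$ is a summand of such an object. So the map is surjective.

2. The ideal generated by $\Id_M$ is a sum of ideals $I_a$. So $\Id_M$ is a finite sum of endomorphisms, each in one of these $I_a$. As $\End(M)$ is a finite dimensional local algebra, one of the terms is invertible, and the corresponding $I_a$ contains $\Id_M$.
\end{proof}

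\begin{prop}\label{prime}
An ideal $I$ is prime if and only if it is proper and, for any atoms $a$ and $b$ outside $I$, there is an atom $c$ outside $I$ with $I_c\subseteq I_a\cap I_b$.
\end{prop}
\begin{proof}
Let $a=(x,e)$ and $b=(y,e')$ be outside $I$. If $I$ is prime, then $e\otimes e'=p_1^*e\cdot p_2^*e'$ is not in $I$. So one of its primitive summands gives an atom $c$ outside $I$, with morphisms to $a$ and $b$.

Conversely, let $c$ be as in the statement. Two applications of Corollary~\ref{span} give an atom $d=(z,e'')$ with $I_d=I_c$, and morphisms $f:d\to a$ and $g:d\to b$. Then $e''\cdot(f,g)^*(e\otimes e')=e''$ is not in $I$, so $e\otimes e'\notin I$. Now if $\alpha\in F(x)$ and $\beta\in F(y)$ are not in $I$, choose primitive idempotents $e,e'\notin I$ with $e\alpha\neq0$ and $e'\beta\neq0$. The product $(e\otimes e')\cdot(\alpha\otimes\beta)$ is a non zero multiple of $e\otimes e'$, so $\alpha\otimes\beta\notin I$. The case of arbitrary morphisms follows by taking matrix entries.
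\end{proof}

\begin{cor}\label{perm}
The tensor ideals of $\Perm(G,\nu)$, and its thick ideals, correspond to the conjugation invariant families $\CP$ of open subgroups of $G$ such that, for open subgroups $V\leq U$,
$$U\in\CP\implies V\in\CP,\qquad \big(V\in\CP\text{ and }\nu(G/V\to G/U)\neq0\big)\implies U\in\CP.$$
The zero ideal is prime.
\end{cor}
\begin{proof}
The atoms are the pairs $(X,1_O)$, where $O$ is an orbit of $X$. The inclusion $(O,1)\to(X,1_O)$ has $m=1$, and $m=\nu$ on maps of transitive $G$-sets. So Theorems~\ref{closed} and~\ref{thick} give the first assertion. The second follows from Proposition~\ref{prime}, as the intersection of two open subgroups is open.
\end{proof}

\section{$B_\delta$-objects}
We turn to Knop's categories. For $f:x\to y$ and $v\leq y$, the element $f^*v$ is the sum of the $e_u^x$ with $f(u)\leq v$. By M\"obius inversion
\begin{equation}\label{pull}
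f^*e_v^y=\sum_{f(u)=v}e_u^x.
\end{equation}
So $f$ is a morphism $(x,e_u^x)\to(y,e_v^y)$ if and only if $f(u)=v$.

\begin{nota}
We write $e_x=e_x^x$, and identify $x$ with the atom $(x,e_x)$. We denote by $\ell(x)$ the number of subobjects of $x\times x$.
\end{nota}

The morphisms between these atoms are the surjections. Taking the coefficient of $y$ in~(\ref{m}) gives, for a surjection $f:x\to y$,
\begin{equation}\label{omega}
m(f)=\sum_{u\leq x,\ f(u)=y}\mu(u,x)\,\delta(u\to y).
\end{equation}
This is the invariant $\omega_f$ of~\cite{knop}. The inclusion $u\to(x,e_u^x)$ has $m=1$. So Theorem~\ref{closed} takes the following form, for any regular category.

\begin{prop}\label{regular}
The tensor ideals of $\T(\A,\delta)$ correspond to the families $\CP$ of objects of $\A$ such that, for each surjection $f:x\to y$, the condition $y\in\CP$ implies $x\in\CP$, and is equivalent to it if $m(f)\neq0$.
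\end{prop}

\begin{lem}\label{size}
If $y$ is a proper subobject or a proper quotient of $x$, then $\ell(y)<\ell(x)$.
\end{lem}
\begin{proof}
This is clear for subobjects. If $f:x\to y$ is a surjection, then $(f\times f)^{-1}$ is injective on subobjects. If the diagonal of $x$ is in its image, it is the inverse image of the diagonal of $y$. Then $f$ is a monomorphism, hence an isomorphism.
\end{proof}

So the relation $x\twoheadrightarrow y$, meaning that $y$ is a quotient of $x$, is a partial order on isomorphism classes.

Until the end of Section~5, we assume that $\A$ is {\em exact and Mal'cev}: every reflexive relation is the kernel pair of a morphism. Examples are finite groups, finite rings, finite modules, and the opposite of the category of finite sets. These conditions pass to the slice categories $\A/z$. They imply Goursat's lemma (Theorem~5.7 of~\cite{CKP}, or Section~5 of~\cite{knop}): {\em if $r\leq x\times y$ maps onto $x$ and onto $y$, then $r=x\times_wy$ for some surjections $x\to w$ and $y\to w$.}

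Corollary~\ref{span} came from the basis of idempotents of $F(x\times y)$. The basis of subobjects gives a second criterion.

\begin{prop}\label{cospan}
We have $I_x\subseteq I_y$ if and only if there are surjections $f:x\to w$ and $g:y\to w$ with $m(g)\neq0$.
\end{prop}
\begin{proof}
If $f$ and $g$ exist, then $I_x\subseteq I_w=I_y$. Conversely, $I_y(x)$ is spanned by the elements $r\circ e_y=q_{1*}q_2^*e_y$, where $r\leq x\times y$ has projections $q_1$ and $q_2$. If $e_x\in I_y(x)$, there is an $r$ such that
$$0\neq e_x\cdot q_{1*}q_2^*e_y=q_{1*}(q_1^*e_x\cdot q_2^*e_y).$$
By~(\ref{pull}), both $q_1$ and $q_2$ are surjections. So $r$ is the pullback of surjections $f:x\to w$ and $g:y\to w$. By base change
$$0\neq q_{1*}q_2^*e_y=f^*g_*e_y=m(g)\,f^*e_w,$$
hence $m(g)\neq0$.
\end{proof}

\begin{defn}
An object $b$ of $\A$ is a {\em $B_\delta$-object} if $m(f)=0$ for every surjection $f:b\to y$ which is not an isomorphism.
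\end{defn}

As $m$ is multiplicative, it is enough to test the maximal proper quotients of $b$.

\begin{thm}\label{beta}
Let $x$ be an object of $\A$.
\begin{enumerate}
\item If $b$ is a $B_\delta$-object, then $I_x\subseteq I_b$ if and only if $x\twoheadrightarrow b$.
\item There is a $B_\delta$-object $\beta(x)$, unique up to isomorphism, such that $I_x=I_{\beta(x)}$.
\item The object $\beta(x)$ is a quotient of $x$, and any $B_\delta$-object which is a quotient of $x$ is a quotient of $\beta(x)$.
\end{enumerate}
\end{thm}
\begin{proof}
1. In Proposition~\ref{cospan} with $y=b$, the surjection $g$ must be an isomorphism.

2. Choose a surjection $f:x\to b$ with $m(f)\neq0$ and $\ell(b)$ minimal. Then $I_x=I_b$, and $b$ is a $B_\delta$-object, by Lemma~\ref{size} and the multiplicativity of $m$. Two $B_\delta$-objects generating the same ideal are quotients of each other by Assertion~1, hence isomorphic.

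3. By construction $x\twoheadrightarrow\beta(x)$. If $x\twoheadrightarrow b$ for a $B_\delta$-object $b$, then $I_{\beta(x)}=I_x\subseteq I_b$, so $\beta(x)\twoheadrightarrow b$ by Assertion~1.
\end{proof}

\begin{rem}
Let $\A$ be the category of finite groups over a finite group $K$, let $k$ have characteristic 0, and let $\delta(f)=|\Ker f|$. Then~(\ref{omega}) gives $m(L\to L/N)=|N|\,m_{L,N}$, in the notation of~\cite{relative}. So the $B_\delta$-objects are the $B_K$-groups, and $\beta$ is the operation $\beta_K$ of that paper. For $K=1$ they are the $B$-groups of Chapter~5 of~\cite{biset}. The prime ideals of the Burnside biset functor itself are studied in~\cite{BCR}.
\end{rem}

\section{The tensor ideals of $\T(\A,\delta)$}
\begin{nota}
Let $\CB$ be the set of isomorphism classes of $B_\delta$-objects. An {\em upper set} is a subset $\mathcal Q$ of $\CB$ such that $b\in\mathcal Q$, $c\in\CB$ and $c\twoheadrightarrow b$ imply $c\in\mathcal Q$. A subset of $\CB$ is {\em directed} if it is non empty and any two of its elements are quotients of a common element of it.
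\end{nota}

\begin{thm}\label{lattice}
Let $\A$ be exact and Mal'cev, and let $\delta$ be a degree function with values in any field.
\begin{enumerate}
\item The map $\mathcal Q\mapsto\sum_{b\in\mathcal Q}I_b$ is an isomorphism from the lattice of upper sets of $\CB$ to the lattice of tensor ideals of $\T(\A,\delta)$, hence also to its lattice of thick ideals.
\item The ideal attached to $\mathcal Q$ has, at $x$, the basis $\{e_u^x\mid\beta(u)\in\mathcal Q\}$.
\item This ideal is prime if and only if $\CB-\mathcal Q$ is directed.
\end{enumerate}
\end{thm}
\begin{proof}
As $I_x=I_{\beta(x)}$, a family $\CP$ as in Proposition~\ref{regular} contains $x$ if and only if it contains $\beta(x)$. So it is determined by the upper set $\CP\cap\CB$. Conversely, let $\mathcal Q$ be an upper set. By Theorem~\ref{beta}, a surjection $f:x\to y$ gives $\beta(x)\twoheadrightarrow\beta(y)$, and $\beta(x)\cong\beta(y)$ if $m(f)\neq0$. So $\{x\mid\beta(x)\in\mathcal Q\}$ satisfies the conditions of Proposition~\ref{regular}, and it meets $\CB$ in $\mathcal Q$. This proves 1 and 2. Every atom generates the same ideal as a $B_\delta$-object, so 3 follows from Proposition~\ref{prime} and Assertion~1 of Theorem~\ref{beta}.
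\end{proof}

\begin{exs}
1. Let $\A$ be the opposite of the category of finite sets, with $\delta(Y\subseteq X)=t^{|X-Y|}$. Then $\T(\A,\delta)=\Rep(S_t)$. The subobjects of $X$ are its partitions. If $X-Y$ is one point, the sum~(\ref{omega}) runs over the discrete partition and the partitions joining this point to one point of $Y$. So $m=t-|Y|$, and the $B_\delta$-objects are the empty set and the sets of size $n+1$ with $n=t$ in $k$.

For such an $n$, the usual functor $\Rep(S_t)\to\Rep_k(S_n)$ sends $e_X$ to the characteristic function of the injections $X\to\{1,\dots,n\}$. This vanishes exactly when $|X|>n$. Hence {\em over any field, the non zero proper tensor ideals of $\Rep(S_t)$ are exactly the kernels of these functors}. In characteristic $p$ they form an infinite chain if $t\in\F_p$, and there are none otherwise.

2. Let $\A$ be the category of finite modules over a finite ring $R$. Let $S_1,\dots,S_s$ be the simple modules, let $q_i=|\End(S_i)|$, and let $\delta(f)=\prod_it_i^{[\Ker f:S_i]}$. If $S\cong S_i$ is a submodule of $M$ with $c$ complements, then~(\ref{omega}) gives $m(M\to M/S)=t_i-c$.

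Suppose that no $t_i$ is zero, or that $R$ is semisimple. Then every simple submodule of a $B_\delta$-object has a complement, so this object is semisimple. For $M=\bigoplus_jS_j^{n_j}$ we have $c=q_i^{n_i-1}$. So $M$ is a $B_\delta$-object if and only if, for each $i$, either $n_i=0$ or $q_i^{n_i-1}=t_i$ in $k$.

For $R=\F_q$, the non zero proper ideals of $\Rep\big(GL_t(\F_q)\big)$ thus form a chain indexed by the integers $n\geq0$ with $q^n=t$ in $k$. For general $R$ and $k$ of characteristic 0, let $d$ be the number of indices with $t_i\in\{1,q_i,q_i^2,\dots\}$. Then $\CB$ is the lattice of subsets of a set of size $d$. So there are $2^d$ prime ideals, and the number of tensor ideals is the Dedekind number $2,3,6,20,168,\dots$ for $d=0,1,2,3,4,\dots$
\end{exs}

\section{Shifted functors and ideals of abelian type}
Let $F$ again be any split Green functor.

\begin{nota}
Let $a=(z,e)$ be an atom.
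\begin{enumerate}
\item We denote by $P_a$ the sum of all ideals in which $a$ does not lie. By Theorem~\ref{closed}, it is the largest such ideal.
\item The {\em shifted functor} $F_a$ is defined by $F_a(x)=F(x\times z)\cdot p_2^*e$, with the operations induced by the maps $f\times\Id_z$.
\item We denote by $\mathcal S_a$ the quotient of $\T(F_a)$ by the negligible morphisms.
\end{enumerate}
\end{nota}

The functor $F_a$ is a split Green functor, and $F_a(*)=ke\cong k$. By base change and the Frobenius relation, the maps $\alpha\mapsto p_1^*\alpha\cdot p_2^*e$ from $F(x)$ to $F_a(x)$ commute with all the operations. They induce a tensor functor $\Phi_a:\T(F)\to\mathcal S_a$.

\begin{lem}\label{kernel}
\begin{enumerate}
\item The kernel of $\Phi_a$ is $P_a$.
\item If $I_c\subseteq I_a$, then $P_c\subseteq P_a$.
\item Any ideal $I$ is the intersection of the $P_a$, for $a$ outside $I$.
\end{enumerate}
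\end{lem}
\begin{proof}
1. By Lemma~\ref{ideals}, it is enough to consider $\alpha\in F(x)=\Hom(\un,[x])$. The composites of its image with the morphisms $[x]\to\un$ of $\T(F_a)$ are the elements
$$e\cdot p_{2*}(\gamma\cdot p_1^*\alpha),\qquad\gamma\in F(x\times z).$$
By the same lemma, they form the space $e\cdot\langle\alpha\rangle(z)$. So $\Phi_a(\alpha)=0$ if and only if $a$ does not lie in $\langle\alpha\rangle$, that is, $\alpha\in P_a$.

2. As $c$ does not lie in $P_c$, neither does $a$.

3. The intersection contains $I$, and no atom outside $I$ lies in it.
\end{proof}

\begin{defn}
An atom $a$ is {\em admissible} if every nilpotent endomorphism in $\T(F_a)$ has trace zero.
\end{defn}

If $a$ is admissible, the radical of each endomorphism algebra of $\T(F_a)$ is negligible. So the endomorphism algebras of $\mathcal S_a$ are semisimple and finite dimensional. Since idempotents lift, $\mathcal S_a$ is idempotent complete. Hence it is a semisimple abelian tensor category with $\End(\un)=k$ (Lemma~2 of~\cite{jannsen}).

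The next proof borrows two devices from the study of $\Rep(S_t)$: modules over a separable algebra, as in~\cite{CO}, and ultraproducts, which were brought into the subject by Deligne.

\begin{thm}\label{abelian}
Let $F$ be a split Green functor, and $I$ a tensor ideal of $\T(F)$. The following are equivalent:
\begin{enumerate}
\item $I$ is the kernel of a tensor functor to an abelian tensor category $\V$.
\item $I$ is prime, and every atom outside $I$ is admissible.
\end{enumerate}
If these hold, and if the ideals containing $I$ satisfy the descending chain condition, then one can take $\V$ semisimple, with finite dimensional morphism spaces and $\End(\un)=k$.
\end{thm}
\begin{proof}
\fbox{$1\Rightarrow2$} Let $\Phi:\T(F)\to\V$ have kernel $I$. A tensor product of non zero morphisms of $\V$ is non zero, so $I$ is prime.

Let $a=(z,e)$ be outside $I$. The object $[z]$ is a commutative algebra with multiplication $\Delta^*$. By base change, $\Delta_*$ is a bimodule map and $\Delta^*\Delta_*=\Id$. So $[z]$ is separable, and so is its direct factor $[a]$. The morphisms of free $[a]$-modules are given by
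$$\Hom_{[a]}\big([x]\otimes[a],[y]\otimes[a]\big)=\Hom\big([x],[y]\otimes[a]\big)=F_a(y\times x).$$
Composing or tensoring such morphisms uses the multiplication of $[a]$, that is, restriction to the diagonal of $z\times z$. So it agrees with composition and tensor product in $\T(F_a)$. It follows that $\Phi$ induces a tensor functor from $\T(F_a)$ to the category of modules in $\V$ over $A=\Phi([a])$.

This module category is abelian. It is rigid, since by separability each module is a summand of a free one. So if a nilpotent endomorphism in $\T(F_a)$ has trace $\tau\in k$, then $\tau\,\Id_A=0$. But $A\neq0$, because $\Id_{[a]}\notin I$. Hence $\tau=0$.\medskip

\noindent\fbox{$2\Rightarrow1$} Let $D$ be the set of atoms outside $I$. For $a\in D$, set $D_a=\{c\in D\mid I_c\subseteq I_a\}$. By Proposition~\ref{prime}, finite intersections of these sets are non empty. Choose an ultrafilter $\mathcal U$ on $D$ containing all of them.

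Let $\V$ be the ultraproduct of the categories $\mathcal S_c$. Its objects are the families $(M_c)_{c\in D}$, and its morphisms are the families of morphisms, two of which are identified if they agree on a set in $\mathcal U$. It is a tensor category, and $\End(\un)$ is an ultrapower of $k$, hence a field. In each $\mathcal S_c$, any morphism is a projection onto a direct summand followed by the inclusion of a direct summand. The same then holds in $\V$, so $\V$ is abelian.

The functors $\Phi_c$ define a tensor functor $\Phi:\T(F)\to\V$. We compute its kernel with Lemma~\ref{kernel}. If $\alpha\in I$, then $\Phi_c(\alpha)=0$ for all $c\in D$. If $\alpha\notin I$, then $\alpha\notin P_a$ for some $a\in D$. So $\Phi_c(\alpha)\neq0$ for all $c\in D_a$, and $\Phi(\alpha)\neq0$. Thus $\Phi$ has kernel $I$.\medskip

For the last assertion, choose $P_a$ minimal for $a\in D$. As any two of these ideals contain a third, $P_a$ is the smallest one. So $I=P_a$, and we can take $\V=\mathcal S_a$.
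\end{proof}

Admissibility can fail. In $\Rep(S_t)$ in characteristic $p$, if $\sigma$ is a $p$-cycle, then $1-\sigma$ is nilpotent with trace $t^p-t$. We now give two large classes in which it always holds. The first rests on the semisimplicity theorem of~\cite{knop}. We include Knop's argument, since we need it when $\End(\un)$ is not a field.

\begin{lem}\label{knoplemma}
Let $\A$ be exact and Mal'cev, and let $k$ have characteristic 0. Then nilpotent endomorphisms in $\T(\A,\delta)$ have trace zero.
\end{lem}
\begin{proof}
We work modulo negligible morphisms. Then for each $\alpha\neq0$ there is a $\gamma$ with $\gamma\alpha\neq0$. Call an object a {\em brick} if its endomorphism ring is a division ring. A non zero morphism from a brick is a split monomorphism. So an object is a finite sum of bricks if and only if its endomorphism algebra is semisimple.

We show by induction on $\ell(x)$ that $[x]$ is a sum of bricks. Splitting off bricks, write $[x]=M\oplus N$, where $M$ is a sum of bricks and $N$ receives no non zero morphism from a brick. Then $\Hom(M,N)=0$, hence $\Hom(N,M)=0$, and $\End([x])=\End(M)\times\End(N)$.

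Let $r\leq x\times x$ have images $u$ and $v$ in $x$. By Goursat's lemma $r=u\times_wv$, so the morphism $r$ factors through $[w]$. By Lemma~\ref{size}, either $r$ is the graph of an automorphism of $x$, or $\ell(w)<\ell(x)$. In the second case $[w]$ is a sum of bricks, so $r$ maps to 0 in $\End(N)$. Thus $\End(N)$ is a quotient of the algebra of the finite group $\mathrm{Aut}(x)$, and it is semisimple. So $N$ is a sum of bricks, and $N=0$.

Hence all endomorphism algebras are semisimple. A nilpotent element of a semisimple algebra is a sum of commutators, so its trace is zero.
\end{proof}

\begin{cor}\label{knopabelian}
Let $\A$ be exact and Mal'cev, and let $k$ have characteristic 0. The tensor ideals of abelian type in $\T(\A,\delta)$ are exactly the prime ones. Moreover every tensor ideal is an intersection of kernels of tensor functors to the semisimple categories $\mathcal S_b$, for $b\in\CB$.
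\end{cor}
\begin{proof}
Let $a=(z,e)$ be an atom. The space $F(y\times x\times z)$ is the space of morphisms $[x\times z]\to[y\times z]$ in $\T(\A/z,\delta)$, and $F_a(y\times x)$ is its product with the idempotent $e$ of $\End(\un)=F(z)$. This identification respects composition and traces. So $a$ is admissible, by Lemma~\ref{knoplemma} for $\A/z$. Now apply Theorem~\ref{abelian} and Lemma~\ref{kernel}, noting that $P_a$ depends only on $I_a$.
\end{proof}

For an oligomorphic group and $a=(G/U,1)$, the algebra $F_a(X)$ consists of the $U$-invariant functions on $X$. A {\em smooth matrix} is a function $X\times X\to k$ which is invariant under some open subgroup $U$. Its powers and its trace are computed in $\T(F_a)$, that is, by integration with respect to $\nu$.

\begin{cor}\label{embedding}
Let $G$ be an oligomorphic group with a measure $\nu$. The following are equivalent:
\begin{enumerate}
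\item $\Perm(G,\nu)$ has a faithful tensor functor to an abelian tensor category.
\item Every prime tensor ideal of $\Perm(G,\nu)$ is of abelian type.
\item Every nilpotent smooth matrix has trace zero.
\end{enumerate}
They hold if $k$ has positive characteristic, or if the values of $\nu$ lie in a finitely generated subring of $k$.
\end{cor}
\begin{proof}
Direct sums are given by disjoint unions, so 3 says that all atoms are admissible. The zero ideal is prime by Corollary~\ref{perm}. The equivalences thus follow from Theorem~\ref{abelian}.

The argument for the last assertion is that of~\cite{HS}. Let $k$ have characteristic $p$, let $Z=G/U$, and write $\int$ for pushforward to $Z$. The cyclic group $C_p$ acts on $X^p\times Z$, freely on the complement $Y$ of the diagonal copy of $X\times Z$. The pullback of $\pi:Y\to Y/C_p$ along itself consists of $p$ copies of $Y$. So $\pi^*\pi_*1=p=0$, hence $\pi_*1=0$ and $\pi_*\pi^*=0$. Therefore a $C_p$-invariant element of $F(X^p\times Z)$ has the same integral as its restriction to the diagonal. For $\alpha\in F(X\times X\times Z)$, apply this to $\prod_i\alpha(x_i,x_{i+1},z)$ and to $\prod_i\alpha(x_i,x_i,z)$. We get
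$$\tr(\alpha^{\circ p})=\int\alpha(x,x,z)^p=\tr(\alpha)^p,$$
which implies 3.

Now suppose that $\nu$ has values in a finitely generated subring, and that a nilpotent smooth matrix has trace $\tau\neq0$. Adjoin to this ring the finitely many entries of the matrix, and $\tau^{-1}$. The quotient by a maximal ideal is a finite field, over which we get a contradiction with the previous case.
\end{proof}

\begin{rem}
Let $G=\mathrm{Aut}(\mathbb R,<)$. The transitive $G$-sets are the sets of $n$-element subsets of $\mathbb R$, and the maps between them omit points. By~\cite{HS} there are four measures: a bounded open interval has measure $-1$, the two open half-lines have measures $\lambda,\rho\in\{0,-1\}$, and the line has measure $1+\lambda+\rho$. So there is a map with $m\neq0$ from $n+1$ points to $n$ points, except if $n=0$ and $\lambda+\rho=-1$, or if $n=1$ and $\lambda=\rho=0$. By Corollary~\ref{perm}, each of the three Delannoy categories with $(\lambda,\rho)\neq(-1,-1)$ has exactly one non zero proper tensor ideal. Theorem~\ref{abelian} then embeds each of them in a semisimple category (compare~\cite{CHS}).
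\end{rem}

\section{Objects of infinite length}
We show that in Corollaries~\ref{knopabelian} and~\ref{embedding}, one cannot require the objects of the target to have finite length.

Let $k$ have characteristic 0, and let $\A$ be the opposite of the category of finite quivers. It is a category of diagrams in the opposite of finite sets, so it is exact and Mal'cev. Its surjections are the inclusions $Y\subseteq X$. Set $\delta(Y\subseteq X)=0$ if some arrow of $X$ is not in $Y$, and otherwise $\delta(Y\subseteq X)=(-1)^v$, where $v$ is the number of vertices of $X$ not in $Y$. This is a degree function.

\begin{thm}
For this pair $(\A,\delta)$:
\begin{enumerate}
\item The $B_\delta$-objects are the quivers with no isolated vertex and no parallel arrows. The category $\T(\A,\delta)$ has $2^{\aleph_0}$ tensor ideals.
\item There is an ideal of abelian type which is not the kernel of any tensor functor to an abelian tensor category with objects of finite length.
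\end{enumerate}
\end{thm}
\begin{proof}
1. A maximal subquiver $Y$ of $X$ is obtained by removing an isolated vertex or an arrow. The sum~(\ref{omega}) runs over the quotient quivers of $X$ in which $Y$ embeds. In the first case it equals $-1-n$, where $n$ is the number of vertices of $Y$. In the second case it equals $-c$, where $c$ is the number of arrows of $Y$ parallel to the removed one. This describes $\CB$, and shows that $\beta(X)$ is obtained by deleting isolated vertices and redundant parallel arrows. The set $\CB$ is countable, and the oriented cycles form an infinite antichain in it. So it has $2^{\aleph_0}$ upper sets.

2. The disjoint unions of oriented paths form a directed subset of $\CB$, whose complement is an upper set. Let $I$ be the corresponding prime ideal. It is of abelian type, by Corollary~\ref{knopabelian}. Let $\Phi$ be any tensor functor with kernel $I$ to an abelian tensor category.

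Let $z$ be the quiver with two vertices and no arrow. For $n\geq1$, let $L_n$ be the oriented path with $n$ arrows, and let $f_n:L_n\to z$ be the surjection of $\A$ given by its first and last vertices. Let $g_n:[L_n]\to[z]$ be multiplication by $e_{L_n}$, followed by $f_{n*}$. If $\mathrm{ev}:[z]\otimes[z]\to\un$ is the evaluation, then in $F(L_i\times L_j)$
$$\mathrm{ev}\circ(g_i\otimes g_j)=(e_{L_i}\otimes e_{L_j})\cdot(L_i\times_zL_j).$$
This is the sum of the idempotents attached to the quivers $u$ which are covered by a copy of $L_i$ and a copy of $L_j$ with the same first and last vertices. If $i\neq j$, then $\beta(u)$ is never a disjoint union of oriented paths, so the sum lies in $I$. If $i=j$, the term $u=L_i$ occurs, so the sum does not lie in $I$.

The images $J_n\subseteq\Phi([z])$ of the morphisms $\Phi(g_n)$ are therefore pairwise orthogonal for $\Phi(\mathrm{ev})$, and none is orthogonal to itself. So $J_{n+1}\nsubseteq J_1+\dots+J_n$ for all $n$, and $\Phi([z])$ has infinite length.
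\end{proof}

The second example uses the degree filtration on polynomial functions. A related permutation module of infinite length appears in~\cite{BKM}.

\begin{thm}
Let $V$ be a symplectic space of countably infinite dimension over $k=\F_2$, and let $G=\Sp(V)$. Then $G$ has a measure $\nu$ with values in $k$. The category $\Perm(G,\nu)$ has a faithful tensor functor to an abelian tensor category, and every such functor sends $[V]$ to an object of infinite length.
\end{thm}
\begin{proof}
We obtain $\nu$ by counting points, as in~\cite{HS}. Write $V$ as an increasing union of finite non degenerate subspaces $V_n$. By Witt's theorem $G$ is oligomorphic, and for each orbit $O\subseteq V^d$, the set $O_n=O\cap V_n^d$ is a single orbit of $\Sp(V_n)\leq G$ for large $n$.

A transitive $G$-set $X$ is a quotient of such an orbit $O$. Let $X_n$ be the image of $O_n$. Two choices $O$ and $O'$ give the same $X_n$ for large $n$, as one sees by comparing both with an orbit in $O\times_XO'$. Extend the definition to all $G$-sets by taking unions. For large $n$, a given $G$-map sends $X_n$ to $Y_n$, we have $(X\times Y)_n=X_n\times Y_n$, and $X'_n=X'\cap X_n$ for $X'\subseteq X$. So any given pullback is preserved for large $n$. For a map $f:X\to Y$ of transitive $G$-sets, let $\nu(f)$ be the limit of the integers $|X_n|/|Y_n|$ modulo 2 along a fixed non principal ultrafilter. The axioms of a measure hold, because they hold for summation over the fibres of maps of finite sets.

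By Corollary~\ref{embedding}, faithful tensor functors to abelian tensor categories exist. Let $\Phi$ be one. For $\lambda\in\F_2^n$, let $s_\lambda:V^n\to V$ send $u$ to $\sum_i\lambda_iu_i$, and set $g_n=\sum_\lambda s_{\lambda*}:[V^n]\to[V]$. Let $h_j:[V]\to[V^j]$ be the invariant function $h_j(w,v)=\prod_{i=1}^j\langle w_i,v\rangle$. Then
$$(h_j\circ g_n)(w,u)=\sum_{\lambda\in\F_2^n}\ \prod_{i=1}^j\big\langle w_i,s_\lambda(u)\big\rangle.$$
If $j<n$, this is the sum over $\F_2^n$ of a polynomial of degree less than $n$, so it is zero. If $j=n$ and $w$ is dual to $u$, it equals 1. So the image of $\Phi(g_n)$ lies in $K_n=\bigcap_{j<n}\Ker\Phi(h_j)$, but not in $K_{n+1}$. The subobjects $K_n$ of $\Phi([V])$ thus form a strictly decreasing chain.
\end{proof}

\begin{rem}
I do not know whether, in characteristic 0, the conditions of Corollary~\ref{embedding} imply an embedding of $\Perm(G,\nu)$ in a category with objects of finite length. By Theorem~\ref{abelian} they do when the families of Corollary~\ref{perm} satisfy the descending chain condition.
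\end{rem}

\end{document}
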